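\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\bx}{\bm{x}}

\title{\Large\bf The replica formula for the spiked Wigner model:\\
One interpolation and the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the free entropy of the spiked Wigner model
converges to the replica-symmetric formula, for every bounded prior and every
signal-to-noise ratio. The idea is to let the parameter of Guerra's
interpolation depend on the configuration. One identity then yields both bounds:
the lower bound when the parameter is constant, and the upper bound when it is
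the rounded overlap with the spike. The proof needs no concentration of the
overlap or of the free entropy of the interacting system. Its tools are Bayes'
rule, Gaussian integration by parts, Jensen's inequality and the law of large
numbers.
\end{abstract}

\section{Introduction}

The \emph{spiked Wigner model} is a standard setting in which to ask how much a
noisy matrix reveals about a hidden vector. Let $P$ be a Borel probability
measure on $\R$ with bounded support, and let $\lambda\ge0$. A spike
$\bx^*\sim P^{\otimes N}$ is observed through
\begin{equation}\label{model}
Y_{ij}=\sqrt{\frac{\lambda}{N}}\,x_i^*x_j^*+W_{ij},\qquad 1\le i<j\le N,
\end{equation}
where the $W_{ij}$ are i.i.d.\ standard Gaussians, independent of $\bx^*$. The
posterior law of the spike is proportional to
$e^{-H(\bx)}\rmd P^{\otimes N}(\bx)$, with
\[
-H(\bx):=\sum_{i<j}\Big(\sqrt{\frac{\lambda}{N}}\,W_{ij}x_ix_j
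+\frac{\lambda}{N}x_ix_jx_i^*x_j^*-\frac{\lambda}{2N}x_i^2x_j^2\Big),
\]
and the quantity of interest is the \emph{free entropy}
\[
F_N:=\frac1N\E\log\int e^{-H(\bx)}\,\rmd P^{\otimes N}(\bx).
\]
Its limit was predicted by Lesieur, Krzakala and Zdeborov\'a~\cite{LKZ} in terms
of a scalar problem. With $x^*\sim P$ and $z\sim\mathcal N(0,1)$ independent,
set, for $r,q\ge0$,
\[
\psi(r):=\E\log\int\exp\Big(\sqrt r\,zx+rxx^*-\frac r2x^2\Big)\rmd P(x),
\qquad
F(\lambda,q):=\psi(\lambda q)-\frac{\lambda q^2}{4}.
\]
The prediction is the \emph{replica-symmetric} formula
$\phi_{\RS}(\lambda):=\sup_{q\ge0}F(\lambda,q)$. It was confirmed, in varying
degrees of generality, in~\cite{DAM,KXZ,BDM,LM}.

\begin{theorem}\label{main}
For every prior $P$ with bounded support and every $\lambda\ge0$,
\[
\lim_{N\to\infty}F_N=\phi_{\RS}(\lambda).
\]
\end{theorem}

The theorem has two statistical readings. First, $NF_N$ is the Kullback--Leibler
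divergence of the law of $\bm Y$ from that of pure noise. Second, this
divergence and the mutual information $I(\bx^*;\bm Y)$ add up to
$\E[-H(\bx^*)]=\frac{\lambda}{4}(N-1)(\E[x^{*2}])^2$, so that
\[
\lim_{N\to\infty}\frac1N I(\bx^*;\bm Y)
=\frac\lambda4\big(\E[x^{*2}]\big)^2-\phi_{\RS}(\lambda).
\]
Both limits are the same if the diagonal of $\bm Y$ is also observed, with noise
variance $\sigma^2>0$. Indeed, the extra data decrease neither the divergence
nor the mutual information, and increase their sum by exactly
$\lambda\E[x^{*4}]/(2\sigma^2)$.

\section{Comment on earlier proofs}

The bound $\liminf F_N\ge\phi_{\RS}(\lambda)$ was obtained by Krzakala, Xu and
Zdeborov\'a~\cite{KXZ} from Guerra's interpolation~\cite{Gue}, and we keep their
argument. The difficulty lies in the upper bound. Its first proofs analyze
approximate message passing~\cite{DAM,BDM}. A second family of proofs controls
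the fluctuations of the overlap after adding side information. It includes the
cavity computation of Lelarge and Miolane~\cite{LM}, the adaptive interpolation
of Barbier and Macris~\cite{BM}, and the Hamilton--Jacobi approach of
Mourrat~\cite{Mou} and of Chen, Mourrat and Xia~\cite{CMX}. A recent argument of
Camilli, Contucci and Mingione~\cite[Appendix~B]{CCM} combines joint convexity
of the free entropy in the channel strengths with concentration of the overlap
at a single endpoint. Several of these methods also reach non-convex models,
which we do not treat.

The work closest to ours is that of El Alaoui and Krzakala~\cite{EK}, which
avoids overlap concentration. They cut the configuration space into slices on
which the overlap with the spike is nearly constant. On each slice they bound
the free entropy, known as the Franz--Parisi potential~\cite{FP}, by a second
interpolation. To reassemble the slices they exchange a maximum with an
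expectation twice, using Gaussian concentration of the restricted free entropies
in $\bm W$ and then a concentration inequality in $\bx^*$. The outcome is a
max-min formula, which is compared with $\phi_{\RS}$ through a third
interpolation, this time between priors.

In this note we \emph{interpolate first and slice afterwards}. Each
configuration is given an external field whose strength is set by its own
overlap with the spike, so the whole system is interpolated at once. Two
replicas may now feel different fields, but this only adds to the remainder a
square with the favorable sign. By the time we slice, the spins are independent,
and the law of large numbers suffices. Restricted free entropies, both
concentration inequalities and the max-min formula disappear, and a single
computation serves for both bounds.

From~\cite{EK} we borrow the discretization of the overlap, the form of the
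field attached to a given overlap, and the statement of Lemma~\ref{sign}, which
we prove by one use of Jensen's inequality. The interpolation is a Gaussian
comparison of the type used by Kahane~\cite{Kah}, and auxiliary fields with
configuration-dependent coefficients are familiar from applications of Gordon's
inequality~\cite{Gor}. It differs from the adaptive method of~\cite{BM}, where
the parameter varies with time but is the same for all configurations. No result
from these works is assumed below.

\section{Proof of Theorem~\ref{main}}

For $K>0$, the substitution
$(x,x^*,\lambda,q)\mapsto(x/K,\,x^*/K,\,K^4\lambda,\,q/K^2)$ changes neither
$F_N$ nor $F(\lambda,q)$. We may therefore assume that $P$ is supported in
$[-1,1]$.

Let $z_1,\dots,z_N$ be i.i.d.\ standard Gaussians, independent of
$(\bm W,\bx^*)$. For $a\in\R$, consider the system of independent spins with
Hamiltonian
\[
-G_a(\bx):=\sum_{i=1}^N\Big(\sqrt{\lambda|a|}\,z_ix_i+\lambda a\,x_ix_i^*
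-\frac{\lambda|a|}{2}x_i^2\Big)-\frac{N\lambda a^2}{4}.
\]
Its partition function factorizes:
\begin{equation}\label{iid}
S_N(a):=\frac1N\log\int e^{-G_a(\bx)}\,\rmd P^{\otimes N}(\bx)
=\frac1N\sum_{i=1}^N\ell_i(a)-\frac{\lambda a^2}{4},
\end{equation}
where the variables
\[
\ell_i(a):=\log\int\exp\Big(\sqrt{\lambda|a|}\,z_ix+\lambda a\,xx_i^*
-\frac{\lambda|a|}{2}x^2\Big)\rmd P(x)
\]
are i.i.d. They have finite variance, since
$|\ell_i(a)|\le\sqrt{\lambda|a|}\,|z_i|+\frac32\lambda|a|$. For $q\ge0$ we have
$\E S_N(q)=F(\lambda,q)$.

We now replace the number $a$ by a bounded Borel \emph{function}
$m=m(\bx,\bx^*)$, and interpolate. For $t\in[0,1]$, let
\begin{align*}
-H_t(\bx):={}&\sum_{i<j}\Big(\sqrt{\frac{t\lambda}{N}}\,W_{ij}x_ix_j
+\frac{t\lambda}{N}x_ix_jx_i^*x_j^*-\frac{t\lambda}{2N}x_i^2x_j^2\Big)
-(1-t)\frac{N\lambda m^2}{4}\\
&+\sum_{i=1}^N\Big(\sqrt{(1-t)\lambda|m|}\,z_ix_i+(1-t)\lambda m\,x_ix_i^*
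-\frac{(1-t)\lambda|m|}{2}x_i^2\Big),
\end{align*}
and
\[
\varphi(t):=\frac1N\E\log\int e^{-H_t(\bx)}\,\rmd P^{\otimes N}(\bx).
\]
Thus $\varphi(1)=F_N$ and $H_0(\bx)=G_{m(\bx,\bx^*)}(\bx)$. We write
$\langle\cdot\rangle_t$ for the average over two \emph{replicas}
$\bx^{(1)},\bx^{(2)}$, drawn independently from the probability measure
proportional to $e^{-H_t}\rmd P^{\otimes N}$, and we drop the superscript in
terms involving only one replica. Finally, let
\[
R_{1,2}:=\frac1N\sum_{i=1}^Nx_i^{(1)}x_i^{(2)},\qquad
R_{1,*}:=\frac1N\sum_{i=1}^Nx_i^{(1)}x_i^*,\qquad
m_l:=m(\bx^{(l)},\bx^*).
\]
Both bounds come from the following identity, which is checked at the end of the
section.

\begin{proposition}[Sum rule]\label{sumrule}
For every bounded Borel function $m$,
\[
F_N=\varphi(0)+\frac\lambda4\int_0^1\E\Big\langle
2(R_{1,*}-m_1)^2-\big(R_{1,2}-\sqrt{|m_1m_2|}\big)^2
-\frac12\big(|m_1|-|m_2|\big)^2\Big\rangle_t\rmd t+\delta,
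\]
where $|\delta|\le\lambda/(2N)$.
\end{proposition}

\subsection{The lower bound}

As in~\cite{KXZ}, take $m$ equal to a constant $q\ge0$. Then
$\varphi(0)=F(\lambda,q)$ and the third square vanishes. Moreover, the replicas
are drawn from the posterior law of $\bx^*$ given the observations
\[
\sqrt{t\lambda/N}\,x_i^*x_j^*+W_{ij}\quad(i<j),\qquad
\sqrt{(1-t)\lambda q}\,x_i^*+z_i\quad(i\le N).
\]
Conditionally on these, $\bx^*,\bx^{(1)},\bx^{(2)}$ are i.i.d., so $R_{1,2}$ and
$R_{1,*}$ have the same law (the Nishimori property). The integrand in
Proposition~\ref{sumrule} is therefore $\E\langle(R_{1,*}-q)^2\rangle_t\ge0$.
Taking the supremum over $q$ gives
\begin{equation}\label{lower}
F_N\ge\phi_{\RS}(\lambda)-\frac{\lambda}{2N}.
\end{equation}

\subsection{The upper bound}

Fix an integer $k\ge1$, and let $m(\bx,\bx^*)$ be the overlap
$\frac1N\sum_ix_ix_i^*$ rounded down to the grid
$A_k:=\{j/k:\ j=-k,\dots,k\}$. Then $(R_{1,*}-m_1)^2\le1/k^2$ pointwise. The
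other two squares in Proposition~\ref{sumrule} carry a minus sign, so
\[
F_N\le\varphi(0)+\frac{\lambda}{2k^2}+\frac{\lambda}{2N}.
\]
Since $m$ takes its values in $A_k$, we have
$e^{-H_0(\bx)}\le\sum_{a\in A_k}e^{-G_a(\bx)}$ for every $\bx$. Hence
\[
\varphi(0)\le\frac1N\E\log\sum_{a\in A_k}e^{NS_N(a)}
\le\E\max_{a\in A_k}S_N(a)+\frac{\log(2k+1)}{N}.
\]
For $a\ge0$ we know that $\E S_N(a)=F(\lambda,a)\le\phi_{\RS}(\lambda)$.
Negative values of $a$ do no better:

\begin{lemma}\label{sign}
For every $q\ge0$, $\E S_N(-q)\le\E S_N(q)$.
\end{lemma}

\noindent Writing $D_N(a):=S_N(a)-\E S_N(a)$, we arrive at
\begin{equation}\label{upper}
F_N\le\phi_{\RS}(\lambda)+\E\max_{a\in A_k}|D_N(a)|
+\frac{\lambda}{2k^2}+\frac{\lambda}{2N}+\frac{\log(2k+1)}{N}.
\end{equation}
By~\eqref{iid}, $D_N(a)$ is an average of $N$ centered i.i.d.\ variables of
finite variance, so $\E|D_N(a)|\to0$ for each of the finitely many $a\in A_k$.
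Thus $\limsup_NF_N\le\phi_{\RS}(\lambda)+\lambda/(2k^2)$. Letting $k\to\infty$
and recalling~\eqref{lower} proves Theorem~\ref{main}. \qed

\begin{proof}[Proof of Proposition~\ref{sumrule}]
The spins and $m$ are bounded. By dominated convergence, $\varphi$ is continuous
on $[0,1]$, and $N\varphi'(t)=\E\langle-\partial_tH_t\rangle_t$ on $(0,1)$,
where
\begin{align*}
-\partial_tH_t={}&\sum_{i<j}\Big(\frac12\sqrt{\frac{\lambda}{tN}}\,W_{ij}x_ix_j
+\frac{\lambda}{N}x_ix_jx_i^*x_j^*-\frac{\lambda}{2N}x_i^2x_j^2\Big)
+\frac{N\lambda m^2}{4}\\
&-\sum_{i}\Big(\frac12\sqrt{\frac{\lambda|m|}{1-t}}\,z_ix_i
+\lambda m\,x_ix_i^*-\frac{\lambda|m|}{2}x_i^2\Big).
\end{align*}
The function $m$ does not involve $\bm W$ or $\bm z$, so Gaussian integration by
parts gives
\begin{align*}
\E\big[W_{ij}\langle x_ix_j\rangle_t\big]
&=\sqrt{t\lambda/N}\;
\E\big\langle x_i^2x_j^2-x_i^{(1)}x_j^{(1)}x_i^{(2)}x_j^{(2)}\big\rangle_t,\\
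\E\big[z_i\big\langle\sqrt{|m|}\,x_i\big\rangle_t\big]
&=\sqrt{(1-t)\lambda}\;
\E\big\langle|m|x_i^2-\sqrt{|m_1m_2|}\,x_i^{(1)}x_i^{(2)}\big\rangle_t.
\end{align*}
On substitution, the terms in $x_i^2x_j^2$ and in $|m|x_i^2$ cancel. To the two
remaining sums over $i<j$ we apply
\[
\frac{2}{N^2}\sum_{i<j}u_iu_j=\Big(\frac1N\sum_iu_i\Big)^2-\frac1{N^2}\sum_iu_i^2,
\]
with $u_i=x_i^{(1)}x_i^*$ and with $u_i=x_i^{(1)}x_i^{(2)}$. Since $|u_i|\le1$,
this leaves
\[
\varphi'(t)=\frac\lambda4\E\Big\langle
2R_{1,*}^2-4m_1R_{1,*}+m_1^2-R_{1,2}^2+2\sqrt{|m_1m_2|}\,R_{1,2}
\Big\rangle_t+\delta(t),
\]
with $-\frac{\lambda}{2N}\le\delta(t)\le\frac{\lambda}{4N}$. The expression
inside the bracket equals
\[
2(R_{1,*}-m_1)^2-\big(R_{1,2}-\sqrt{|m_1m_2|}\big)^2-\big(m_1^2-|m_1m_2|\big).
\]
Because $\langle m_1^2\rangle_t=\langle m_2^2\rangle_t$, we have
$\langle m_1^2-|m_1m_2|\rangle_t=\frac12\langle(|m_1|-|m_2|)^2\rangle_t$.
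Integration over $t\in(0,1)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sign}]
Let $r=\lambda q$ and $y=\sqrt r\,x_1^*+z_1$. The law of $y$ has density
$L(u):=\int e^{\sqrt r\,ux-rx^2/2}\,\rmd P(x)$ with respect to
$\mathcal N(0,1)$. We have $\ell_1(q)=\log L(y)$, while
$\ell_1(-q)=\log L(z_1-\sqrt r\,x_1^*)$ has the law of $\log L(-y)$, by the
symmetry of $z_1$. By Jensen's inequality,
\[
\E S_N(-q)-\E S_N(q)=\E\log\frac{L(-y)}{L(y)}
\le\log\E\frac{L(-y)}{L(y)}=\log\E L(-z_1)=0.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{main}. We close with two by-products.

\medskip
\noindent\textbf{Remark (rate of convergence):} The upper bound in~\cite{EK} has
an error of order $\log N/\sqrt N$. Inequality~\eqref{upper} gives the same
without the logarithm. The function $\ell_i$ is continuous and vanishes at $0$.
For $a\ne0$ it is differentiable, with
$|\ell_i'(a)|\le\frac12\sqrt{\lambda/|a|}\,|z_i|+\frac32\lambda$. Since
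$D_N'(a)$ is the average of the centered i.i.d.\ variables
$\ell_i'(a)-\E\ell_i'(a)$, bounding its $L^1$ norm by its $L^2$ norm yields
\[
\E\sup_{|a|\le1}|D_N(a)|\le\int_{-1}^1\E|D_N'(a)|\,\rmd a
\le\frac1{\sqrt N}\int_{-1}^1
\Big(\frac12\sqrt{\frac{\lambda}{|a|}}+\frac{3\lambda}2\Big)\rmd a
=\frac{2\sqrt\lambda+3\lambda}{\sqrt N}.
\]
Take $k=N$ in~\eqref{upper}. For every prior on $[-1,1]$, every $\lambda\ge0$
and every $N$, we obtain
\[
-\frac{\lambda}{2N}\;\le\;F_N-\phi_{\RS}(\lambda)\;\le\;
\frac{2\sqrt\lambda+3\lambda}{\sqrt N}+\frac{\lambda+\log(2N+1)}{N}.
\]
Finer estimates away from phase transitions are obtained by the cavity method
in~\cite{EKJ}.

\medskip
\noindent\textbf{Remark (tensors of even order):} Let $p$ be even, and
replace~\eqref{model} by the observations
$\sqrt{\lambda(p-1)!/N^{p-1}}\,x^*_{i_1}\cdots x^*_{i_p}+W_{i_1\dots i_p}$ for
$i_1<\dots<i_p$. In $G_a$, replace $a$ by $a^{p-1}$ inside the sum, and $a^2/4$
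by $\frac{p-1}{2p}a^p$. With $H_t$ changed accordingly, the same computation
gives
\[
\varphi'(t)=\frac{\lambda}{2p}\E\Big\langle
2\Delta(R_{1,*},m_1)-\Delta\big(R_{1,2},\sqrt{|m_1m_2|}\big)
-\frac{p-1}{2}\big(|m_1|^{p/2}-|m_2|^{p/2}\big)^2\Big\rangle_t
+\mathcal O\Big(\frac1N\Big),
\]
where $\Delta(u,v):=u^p-pv^{p-1}u+(p-1)v^p$. By convexity $\Delta\ge0$, and by
Taylor's formula $\Delta(u,v)\le\binom p2(u-v)^2$ on $[-1,1]^2$. The same two
choices of $m$ therefore show that the free entropy converges to
$\sup_{q\ge0}\{\psi(\lambda q^{p-1})-\frac{p-1}{2p}\lambda q^p\}$, the formula
of~\cite{LML}.

\end{document}
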